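\documentclass[11pt]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title[Sharp normal generation]{Sharp normal generation for projective unitary groups of infinite operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

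\begin{abstract}
We show that a unitary $u$ on a separable infinite-dimensional Hilbert space is, up to a scalar, an exact product of $2\lceil\pi m/4\rceil+2$ conjugates of $v^{\pm1}$ whenever $\ell(u)\le m\ell_{\ess}(v)$. Dowerk and Thom obtained $128m$ factors, and in general only up to a Hilbert--Schmidt perturbation. The new bound is best possible up to an additive constant. We prove a similar bound, without inverses, in every unital purely infinite simple $C^*$-algebra. For the Calkin algebra and for $\sigma$-finite factors of type III, a conjugacy class of spectral width $0<w<\pi/2$ covers the group in exactly $\lceil 2\pi/w\rceil$ steps.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

For an element $v$ of a group $G$, write $v^G$ and $v^{-G}$ for the conjugacy classes of $v$ and $v^{-1}$. The group has bounded normal generation (BNG) if each $v\neq1$ satisfies $G=(v^G\cup v^{-G})^k$ for some $k$. One then asks for the least such $k$, and more finely for the number of factors needed to reach a given element. For finite simple groups, Liebeck and Shalev \cite{LS} found the least $k$ up to a multiplicative constant. Estimates for compact Lie groups are due to Nikolov and Segal \cite{NS}, and estimates for finite factors to Dowerk and Thom \cite{DT1}.

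Infinite algebras were treated by Dowerk and Thom in \cite{DT2}, where the earlier qualitative work of Kadison, de la Harpe and Fong--Sourour is also reviewed. Put $\ell(u)=\inf_{\lambda\in S^1}\norm{1-\lambda u}$, and define $\ell_{\ess}$ in the same way from the essential norm. For $G=\PU(\ell^2\bbN)$, the main theorem of \cite{DT2} says that $\ell(u)\le m\ell_{\ess}(v)$ places $u$ in the Hilbert--Schmidt closure of $(v^G\cup v^{-G})^{128m}$. The closure is removed there only for diagonalizable $u$ and $v$. The same paper gives the covering bounds $64/\ell_{\ess}(v)$ for the Calkin algebra and $2048/\ell(v)$ for type III factors. We know of no later improvement of these bounds. Chand and Robert \cite{CR} established (BNG) for $\PU_0(A)=\mathrm U_0(A)/S^1$ when $A$ is unital, simple and purely infinite, where $\mathrm U_0(A)$ is the identity component of the unitary group. Their theorem does not specify the number of factors. A recent ring-theoretic counterpart is due to Schneider \cite{Sch}.

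In this article we remove the closure and obtain bounds that are sharp up to an additive constant, and in several cases exact. The appropriate length is the \emph{width} $w(u)\in[0,2\pi]$, the length of a shortest closed arc containing the spectrum $\sigma(u)$. The essential width $w_{\ess}$ is defined from the essential spectrum. We have
\begin{equation}\label{eq:lw}
\ell=2\sin(w/4),\qquad \ell_{\ess}=2\sin(w_{\ess}/4).
\end{equation}
We call $t\in\bbR$ an \emph{angle} of $u$ if $e^{\ii t}\in\sigma(u)$, and say that $u$ \emph{has angles in} $I$ if $\sigma(u)\subset e^{\ii I}$. A unitary has angles in $[-a,a]$ precisely when it moves each point of the unit sphere by geodesic distance at most $a$. Such bounds add under multiplication. Hence
\begin{equation}\label{eq:lower}
u\in(v^G\cup v^{-G})^k\quad\Longrightarrow\quad w(u)\le kw(v)\ \text{ and }\ w_{\ess}(u)\le kw_{\ess}(v).
\end{equation}
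Our first main result comes close to reversing this implication.

\begin{thm}\label{thm:A}
Let $G=\PU(\ell^2\bbN)$, $u,v\in G$ and $n\ge2$. If $w(u)<(2n-2)\,w_{\ess}(v)$, then
$$u\in(v^Gv^{-G})^n.$$
In particular, if $\ell(u)\le m\ell_{\ess}(v)$ for an integer $m\geq1$, then
$$u\in(v^G\cup v^{-G})^{2\lceil\pi m/4\rceil+2}.$$
Moreover, for $n\ge3$ we have $G=(v^Gv^{-G})^n$ if and only if $n\,w_{\ess}(v)\ge\pi$.
\end{thm}

The exponent in the second assertion is less than $\pi m/2+4$, and no exponent below $\pi m/2-1$ is possible, see Remark \ref{rem:sharp}. That remark also shows that inverses are needed in Theorem \ref{thm:A}. In simple algebras they can be dispensed with.

\begin{thm}\label{thm:B}
Let $A$ be a unital purely infinite simple $C^*$-algebra, $G=\PU_0(A)$, $u,v\in G\setminus\{1\}$ and $k\ge4$. If $w(u)<(k-2)w(v)$ or $kw(v)>2\pi$, then $u\in(v^G)^k$. In particular,
$$\frac{w(u)}{w(v)}\le\min\{k\mid u\in(v^G)^k\}\le\max\Big\{4,\Big\lfloor\frac{w(u)}{w(v)}\Big\rfloor+3\Big\}.$$
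\end{thm}

For the simple groups considered in \cite{DT2} we find the exact covering number.

\begin{thm}\label{thm:C}
Let $A$ be the Calkin algebra or a $\sigma$-finite factor of type $\mathrm{III}$, and let $G=\PU_0(A)$. For $v\in G$ and $k\ge5$,
$$G=(v^G)^k\iff G=(v^G\cup v^{-G})^k\iff kw(v)\ge2\pi.$$
If $0<w(v)<\pi/2$, the least number of steps needed to cover $G$ is thus $\lceil2\pi/w(v)\rceil$.
\end{thm}

Note that $2\pi/w(v)<\pi/\ell(v)$. We leave open the products of at most three classes, and the borderline case $kw(v)=2\pi$ when $k=4$ or when $A$ is a general purely infinite simple algebra.

The main work concerns four factors. We construct approximate factorizations whose factors admit no almost invariant state, uniformly as the error tends to zero. Newton's method then turns them into exact factorizations without adding a factor. This is done in Section \ref{sec:four}. Theorem \ref{thm:A} is proved in Section \ref{sec:hilbert}, and the other two theorems in Section \ref{sec:simple}.

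\section{Generation in infinite operator algebras}\label{sec:four}

Throughout, $A$ is either a $\sigma$-finite infinite factor or a unital purely infinite simple $C^*$-algebra, and $U=\mathrm U_0(A)$. The essential spectrum $\sigma_{\ess}$, essential angles and $w_{\ess}$ refer to the quotient by the closed ideal generated by the finite projections. This ideal is zero in the purely infinite case. An angle of a unitary with finite spectrum is essential if and only if its eigenprojection is infinite. We use three standard facts.

\begin{itemize}
\item[(P1)] If $p$ is an infinite projection and $q$ is any projection, there is $q'\le p$ with $q'\sim q$ and $p-q'$ infinite.
\item[(P2)] Let $p_1+\dots+p_L=q_1+\dots+q_L=1$ be sums of projections, with $p_l\sim q_l$ for $l<L$ and $p_L,q_L$ infinite. Then some $g\in U$ satisfies $gp_lg^*=q_l$ for all $l$.
\item[(P3)] If $x\in U$ and $F\subset\sigma_{\ess}(x)$ is finite, then $x$ is a norm limit of unitaries $x_0$ with finite spectrum such that $F\subset\sigma_{\ess}(x_0)$ and $\sigma(x_0)\subset\sigma(x)$.
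\end{itemize}

For factors, these follow from comparison theory and the spectral theorem. In the purely infinite simple case, Cuntz \cite{Cu} showed that every projection is subequivalent to every nonzero projection, that nonzero projections with the same $K_0$-class are equivalent, and that $\mathrm U(A)/U=K_1(A)$. This gives (P1) and (P2), the $K_1$-class of $g$ being corrected by a unitary of $p_LAp_L$. By Phillips \cite{Ph}, unitaries with finite spectrum are dense in $U$. Moving their eigenvalues slightly gives (P3).

Fix $v\in U$ with $w_{\ess}(v)>0$, and let $d\in(0,\pi]$ be the diameter of $\sigma_{\ess}(v)$ in the arc length metric. After multiplication by a scalar we may assume that $v$ is \emph{normalized}, meaning that $\pm d/2$ are essential angles. An essential angle $t$ with $d/2<\abs t\le\pi$ must then satisfy $\abs t\ge2\pi-3d/2$. Therefore
\begin{equation}\label{eq:d}
d<2\pi/3\quad\Longrightarrow\quad\sigma_{\ess}(v)\subset e^{\ii[-d/2,d/2]}\ \text{ and }\ w_{\ess}(v)=d.
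\end{equation}
It also follows that all essential angles $t\in[-\pi,\pi]$ satisfy $\abs t<3d/2$, except when $d=2\pi/3$ and $\sigma_{\ess}(v)=\{e^{\pm\ii\pi/3},-1\}$. We call this the \emph{equilateral case}.

\begin{defn}
For $k\ge4$, let $W_k$ be the set of all $u\in U$ which have angles in $(-kd/2,kd/2)$ and which have
\begin{itemize}
\item essential angles $y_1<0<y_2$ with $y_2-y_1<2d$, if $k=4$;
\item an essential angle $y\notin\frac d2\bbZ$ with $\abs y<(k-4)d/2$, if $k\ge5$.
\end{itemize}
\end{defn}

The spectrum and essential spectrum of a unitary depend on it in a $1$-Lipschitz way for the Hausdorff distance, so $W_k$ is open. We will show that its elements are products of $k$ conjugates. We start with the tool that makes approximate factorizations exact.

For a functional $\varphi$ of norm one and a unitary $x$, put $\delta_\varphi(x)=\norm{\varphi\circ\Ad x-\varphi}$. This function of $x$ is subadditive, invariant under inversion and $2$-Lipschitz. Let
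$$\kappa(v_1,\dots,v_4)=\inf_{\varphi\text{ a state of }A}\ \max_j\delta_\varphi(v_j).$$
The next lemma is an analogue of the fact that word maps of this kind are submersions at irreducible tuples, see Goldman \cite{Go}. Its proof uses the duality between commutators and traces, as in \cite{CP,Po}, and the continuity of the absolute value of functionals, cf.\ \cite{Ko}. Passing from additive to multiplicative decompositions is also the strategy of \cite{CR}.

\begin{lem}\label{lem:open}
For every $\kappa_0\in(0,1]$ there is $r>0$ with the following property. If $z,v_1,\dots,v_4\in U$ satisfy $\kappa(v_1,\dots,v_4)\ge2\kappa_0$ and $\norm{z-v_1v_2v_3v_4}<r$, then $z\in v_1^Uv_2^Uv_3^Uv_4^U$.
\end{lem}

\begin{proof}
Let $\psi,\psi'$ be hermitian functionals of norm one and $\delta=\norm{\psi-\psi'}$. The Jordan decomposition gives a state $\abs\psi$ and a symmetry $s\in A^{**}$ with $\psi(s\,\cdot)=\abs\psi$ and $\abs\psi(s\,\cdot)=\psi$. Define $s'$ likewise for $\psi'$. Then $\abs{\psi'}(s's)=\psi'(s)\ge1-\delta$, so by the Cauchy--Schwarz inequality
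$$\big|\abs{\psi'}(a)-\psi'(sa)\big|=\big|\abs{\psi'}((1-s's)a)\big|\le\sqrt{2\delta}\,\norm a.$$
Hence $\norm{\abs{\psi'}-\abs\psi}\le\sqrt{2\delta}+\delta\le\sqrt{8\delta}$.

Consider any tuple with $\kappa(v_1,\dots,v_4)\ge\kappa_0$. Taking $\psi'=\psi\circ\Ad v_j$, we obtain $\max_j\delta_\psi(v_j)\ge\kappa_0^2/8$. Put $t_0=1$ and $t_j=v_1\cdots v_j$, give $A_{\rm sa}^4$ the maximum norm, and define
$$T\colon A_{\rm sa}^4\to A_{\rm sa},\qquad T(h)=\sum_{j=1}^4(\Ad t_{j-1}-\Ad t_j)(h_j).$$
Then
$$\norm{T^*\psi}=\sum_j\norm{\psi\circ\Ad t_{j-1}-\psi\circ\Ad t_j}\ge\max_j\delta_\psi(t_j)\ge\tfrac12\max_j\delta_\psi(v_j)\ge\kappa_0^2/16.$$
By duality, every $y\in A_{\rm sa}$ equals $T(h)$ for some $h$ with $\norm h\le K\norm y$, where $K=17/\kappa_0^2$.

Suppose that $\eps=\norm{z-t_4}\le1/(2K)$. Write $z=e^{\ii y}t_4$ with $\norm y\le2\eps$, choose $h$ as above, and replace $v_j$ by $e^{\ii h_j}v_je^{-\ii h_j}$. Each entry moves by at most $4K\eps$. The new product is $(1+\ii T(h))t_4+O(\norm h^2)$, so its distance to $z$ is at most $CK^2\eps^2$ for an absolute constant $C$.

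Choose $r$ with $CK^2r\le1/2$ and $16Kr\le\kappa_0$, and iterate, starting from the tuple in the statement. The error is at least halved at each step. Each entry moves by at most $8Kr$ in total, so $\kappa\ge\kappa_0$ holds throughout. The conjugating unitaries converge in $U$, and their limits give the required factorization.
\end{proof}

To bound $\kappa$ from below we use $2\times2$ matrices. A \emph{block} is a nonzero $*$-homomorphism $\Phi\colon M_2(\mathbb C)\to A$. It is \emph{infinite} if $\Phi(e_{11})$ is infinite. A unitary $x$ \emph{acts as} $X\in\mathrm U(2)$ on the block if $x\Phi(1)=\Phi(X)$.

\begin{lem}\label{lem:blocks}
Let $\Omega\subset\mathrm U(2)^2$ be a compact set of non-commuting pairs. There is a constant $C$, depending only on $\Omega$, with the following property. Let $(x,y)$ act as a pair from $\Omega$ on each of finitely many orthogonal blocks $\Phi_l$, and let $H_l$ be matrices of trace zero and norm at most $2$. Then every state $\varphi$ satisfies
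$$\Big|\varphi\Big(\sum_l\Phi_l(H_l)\Big)\Big|\le C\big(\delta_\varphi(x)+\delta_\varphi(y)\big).$$
\end{lem}

\begin{proof}
For $(X,Y)\in\Omega$ consider the map $(a,b)\mapsto XaX^*-a+YbY^*-b$ on pairs of matrices. The orthogonal complement of its range is the commutant of $\{X,Y\}$, which consists of the scalars. So its range is the space of matrices of trace zero. By compactness, preimages of the $H_l$ can be chosen with norm bounded by a constant $C$. Summing over the blocks gives $\sum_l\Phi_l(H_l)=xax^*-a+yby^*-b$ with $a,b\in A$ of norm at most $C$.
\end{proof}

The following back-and-forth argument is standard, see for instance Skoufranis \cite{Sk}.

\begin{lem}\label{lem:zigzag}
Let $\eps=d/M$ for a positive integer $M$, and let $\Gamma=\eps\bbZ\cap[-d,d]$. Suppose that $x,x'\in U$ have finite spectrum and angles in $[-d,d]$, and that each point of $\Gamma$ is an essential angle of both. Then $\norm{gxg^*-x'}\le2\eps$ for some $g\in U$.
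\end{lem}

\begin{proof}
List $\Gamma$ as $s_1<\dots<s_L$. After moving each unitary by at most $\eps/2$, we have $x=\sum e^{\ii s_l}p_l$ and $x'=\sum e^{\ii s_l}q_l$ with all $p_l,q_l$ infinite. (If $d=\pi$, split the eigenprojection of $-1$ in two.) Put $p_1'=0$. For $l<L$, use (P1) to choose successively $q_l'\le q_l$ and $p_{l+1}'\le p_{l+1}$, with infinite remainders, such that $q_l'\sim p_l-p_l'$ and $p_{l+1}'\sim q_l-q_l'$. By (P2), some $g\in U$ carries $p_l-p_l'$ to $q_l'$ and $p_{l+1}'$ to $q_l-q_l'$ for $l<L$, and carries $p_L-p_L'$ to $q_L$. Matched angles differ by at most $\eps$.
\end{proof}

We also need the spherical law of cosines. Suppose that $X,Y\in\mathrm U(2)$ have angles $a,a'$ and $b,b'$, and put $\alpha=(a-a')/2$ and $\beta=(b-b')/2$. Then
$$X=e^{\ii(a+a')/2}(\cos\alpha+\ii S\sin\alpha),\qquad Y=e^{\ii(b+b')/2}(\cos\beta+\ii S'\sin\beta)$$
for symmetries $S,S'$ of trace zero. With $\tau=\frac12\operatorname{Tr}(SS')$, the product $XY$ has angles
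\begin{equation}\label{eq:cos}
\tfrac12(a+a'+b+b')\pm\gamma,\qquad\text{where}\quad\cos\gamma=\cos\alpha\cos\beta-\tau\sin\alpha\sin\beta.
\end{equation}
Conjugating either matrix realizes every $\tau\in[-1,1]$. If $\sin\alpha\sin\beta\ne0$ and $\abs\tau<1$, then $X$ and $Y$ do not commute.

We come to the central result of this section.

\begin{prop}\label{prop:four}
We have $W_4\subset(v^Uv^{-U})^2$. If $\sigma(v)=\sigma_{\ess}(v)$, then also $W_4\subset(v^U)^4$.
\end{prop}

\begin{proof}
Put $\iota=-1$ for the first assertion and $\iota=1$ for the second. Let $z\in W_4$, with $y_1,y_2$ as in the definition, and choose $\rho<2d$ such that $z$ has angles in $[-\rho,\rho]$.

\smallskip
\emph{Step 1: a compact family of matrix factorizations.}
Put $\gamma=(y_2-y_1)/2\in(0,\pi)$. Call a quadruple $(a,a',b,b')$ with sum $y_1+y_2$ \emph{admissible} if $\sin\alpha\sin\beta\ne0$ and the number $\tau$ determined by \eqref{eq:cos} satisfies $\abs\tau<1$. This is an open condition on $(a,a',b')$. It provides non-commuting matrices $X,Y$ with these angles such that $XY$ and $YX$ have angles $y_1,y_2$.

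Every $a\in[-d,d]$ is the first entry of an admissible quadruple whose other entries lie in $(-d,d)$. Indeed, the two intervals $(y_j-d,y_j+d)$ cover $[-d,d]$, so $b=y_j-a\in(-d,d)$ for some $j$. Since $\abs{y_{3-j}}<2d$, there are $a',b'\in(-d,d)$ with $a'+b'=y_{3-j}$, $a'\ne a$ and $b'\ne b$. Then $\sin\alpha\sin\beta\neq0$, $\alpha+\beta=\pm\gamma$ and $\tau=1$. At this point
$$\frac{\partial\tau}{\partial\beta}=-\frac{\sin(\alpha+\beta)}{\sin\alpha\sin\beta}\ne0.$$
So a small change of $b,b'$ preserving their sum makes the quadruple admissible.

Cover $[-d,d]$ by finitely many small neighbourhoods of such points $a$. We obtain $\eta>0$ and a compact set $Q\subset[-d,d]^4$ of admissible quadruples with the following property. For every $a\in[-d,d]$ there are intervals $I_a,I_a'$ of length $\eta$ such that
$$(a,\ a',\ y_1+y_2-a-a'-b',\ b')\in Q\qquad\text{for all }a'\in I_a,\ b'\in I_a'.$$
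Shrink $\eta$ so that $\eta\le\min\{2d-\rho,d/2\}$. If $\iota=1$ and we are not in the equilateral case, require also that all angles $t\in[-\pi,\pi]$ of $v$ satisfy $\abs t\le3d/2-\eta$.

\smallskip
\emph{Step 2: two test functions.}
Let $\chi\colon[-1,1]\to[-1,1]$ be odd, continuous and nondecreasing, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,1]$. Choose a positive multiple $N$ of $\pi/d$ with $4\pi/N\le\eta$, and put
$$f_1(s)=\chi(\sin Ns),\qquad f_2(s)=\chi(\sin3Ns).$$
These functions are odd and vanish near $0$ and $\pm d$. Define $F_j\in C(S^1)$ by $F_j(e^{\ii s})=f_j(s)$ for $\abs s\le d$, and $F_j=0$ elsewhere. An interval $I$ of length $\eta$ contains an interval of length $2\pi/(3N)$ on which $f_1=1$, and this length is a period of $f_2$. Thus
\begin{equation}\label{eq:osc}
\text{for every }y\in\bbR\text{ there is }s\in I\text{ with }f_1(s)=f_2(y-s)=1.
\end{equation}
Applying this to $y-I$ gives the same statement with $f_1$ and $f_2$ exchanged.

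From now on let $\eps=d/M$ and $\Gamma$ be as in Lemma \ref{lem:zigzag}. None of the choices made so far depends on $\eps$.

\smallskip
\emph{Step 3: an approximate factorization of $z$.}
We construct $x_1,x_2$ satisfying the hypotheses of Lemma \ref{lem:zigzag}, with $\norm{z-x_1x_2}\le\eps$, such that
\begin{equation}\label{eq:big}
\varphi\big(F_1(x_1)+F_2(x_2)\big)\ge1-C_1\big(\delta_\varphi(x_1)+\delta_\varphi(x_2)\big)
\end{equation}
for all states $\varphi$, where $C_1\geq1$ is independent of $\eps$.

By (P3), choose $z_0$ with finite spectrum and $\norm{z-z_0}\le\eps$, with angles in $[-\rho,\rho]$ and essential angles $y_1,y_2$. By (P1), there are orthogonal infinite blocks, indexed by $(a,j)\in\Gamma\times\{1,2\}$, on which $z_0$ acts as $Z=\diag(e^{\ii y_1},e^{\ii y_2})$.

For the block $(a,1)$, use \eqref{eq:osc} twice. First choose $b'\in I_a'$ with $f_2(b')=1$. Then choose $a'\in I_a$ with $f_1(a')=f_2(b)=1$, where $b=y_1+y_2-a-a'-b'$. Let $x_1,x_2$ act on this block as matrices with angles $a,a'$ and $b,b'$ and with product $Z$. The matrix of $F_1(x_1)+F_2(x_2)$ there has trace $f_1(a)+3\ge2$. Treat the block $(a,2)$ in the same way with the indices of $f_j$ and $x_j$ exchanged, still requiring that $x_1x_2$ acts as $Z$.

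On the remaining part of the eigenprojection of $z_0$ with angle $y\in[-\rho,\rho]$, put $x_1=e^{\ii s}$ and $x_2=e^{\ii(y-s)}$, where $s,y-s\in[-d,d]$ and $f_1(s)=f_2(y-s)=1$. Such an $s$ exists by \eqref{eq:osc}, as $2d-\abs y\ge\eta$.

Now $x_1x_2=z_0$, and every point of $\Gamma$ is an essential angle of both factors. Moreover $F_1(x_1)+F_2(x_2)\ge1+\sum_l\Phi_l(H_l)$, where the sum runs over the blocks and the $H_l$ have trace zero and norm at most $2$. The pairs of matrices that can arise from $Q$ form a compact set of non-commuting pairs. So Lemma \ref{lem:blocks} gives \eqref{eq:big}.

\smallskip
\emph{Step 4: products of two conjugates.}
By (P3), choose $v_0$ with finite spectrum contained in $\sigma(v)$, with essential angles $\pm d/2$ and $\norm{v-v_0}\le\eps$. Fix $j\in\{1,2\}$. We construct a conjugate $v_0'$ of $v_0^\iota$ such that $v_0v_0'$ satisfies the hypotheses of Lemma \ref{lem:zigzag} and
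\begin{equation}\label{eq:small}
\varphi\big(F_j(v_0v_0')\big)\le C_2\big(\delta_\varphi(v_0)+\delta_\varphi(v_0')\big)
\end{equation}
for all states $\varphi$, where $C_2\geq1$ is independent of $\eps$. All blocks in this step are chosen by (P1), mutually orthogonal, and so as to leave infinite remainders in the eigenprojections of $e^{\pm\ii d/2}$.

Let $D=\diag(e^{\ii d/2},e^{-\ii d/2})$, which is conjugate to its inverse. By \eqref{eq:cos} there is a continuous family $(D_s)_{s\in[0,d]}$ of conjugates of $D$ such that $DD_s$ has angles $\pm s$, and $D_s$ does not commute with $D$ for $0<s<d$. For each $s\in\Gamma\cap[0,d]$, choose an infinite block on which $v_0$ acts as $D$, and let $v_0'$ act there as $D_s$. The matrix $F_j(DD_s)$ has trace zero, and it vanishes unless $s$ lies in a fixed compact subset of $(0,d)$. By Lemma \ref{lem:blocks}, the contribution of these blocks satisfies \eqref{eq:small}.

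It remains to define $v_0'$ on the complement of these blocks so that, on this complement, $v_0v_0'$ has angles in $[-d,d]$ and $F_j(v_0v_0')\le0$. If $\iota=-1$, take $v_0'=v_0^{-1}$ there.

Let $\iota=1$, and let $t\in(-\pi,\pi]\setminus\{\pm d/2\}$ be an angle of $v_0$ with eigenprojection $q$. Put $t'=-d/2$ if $t\ge0$ and $t'=d/2$ otherwise. Let $X=\diag(e^{\ii t},e^{\ii t'})$ and $c=t+t'$. Apply \eqref{eq:cos} with $\alpha=\abs t/2+d/4\in[d/4,3\pi/4]$ and $\beta=d/2$. The values of $\gamma$ in that formula fill an interval with left endpoint $\abs{\alpha-\beta}=\abs c/2$ and length
$$\min\{2\alpha,2\beta,2\pi-2\alpha,2\pi-2\beta\}\ge d/2\ge\eta.$$
Hence for each $\theta\in[0,\eta]$ there are conjugates $D'$ of $D$ and $X'$ of $X$ such that $XD'$ and $DX'$ both have angles
$$\max\{c,0\}+\theta\qquad\text{and}\qquad\min\{c,0\}-\theta.$$
Outside the equilateral case we have $\abs c\le d-\eta$, so these angles lie in $[-d,d]$. For each of the two angles, $f_j$ is nonpositive as $\theta$ runs over some closed half of a period. Two closed half circles meet, so some $\theta\in[0,\eta]$ makes $f_j$ nonpositive at both. In the equilateral case take $\theta=0$. The angles are then $d$ and $0$, where $f_j$ vanishes.

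Choose a block $\Phi$ with $\Phi(e_{11})=q$ on which $v_0$ acts as $X$, and a block $\Phi'$ with $\Phi'(e_{11})\sim q$ on which $v_0$ acts as $D$. Let $v_0'$ act as $D'$ on $\Phi$ and as $X'$ on $\Phi'$. Having done this for each $t$, put $v_0'=v_0$ on what is left. There the product has angles $\pm d$, and $F_j$ vanishes.

For either value of $\iota$, corresponding eigenprojections of $v_0'$ and $v_0^\iota$ are equivalent. By (P2), these unitaries are conjugate in $U$.

\smallskip
\emph{Step 5: conclusion.}
Since \eqref{eq:small} holds for all states, it is preserved by simultaneous conjugation. By Lemma \ref{lem:zigzag}, we can conjugate the two pairs of Step 4 to pairs $(v_1,v_2)$ and $(v_3,v_4)$ with $\norm{v_{2j-1}v_{2j}-x_j}\le2\eps$. Then $\norm{z-v_1v_2v_3v_4}\le5\eps$.

Let $\varphi$ be a state and $\delta=\max_l\delta_\varphi(v_l)$, so that $\delta_\varphi(x_j)\le2\delta+4\eps$. Approximating $F_j$ by Laurent polynomials shows that $\norm{F_j(v_{2j-1}v_{2j})-F_j(x_j)}\to0$ as $\eps\to0$. Thus \eqref{eq:big} and \eqref{eq:small} give
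$$1-C_1(4\delta+8\eps)\le4C_2\delta+o(1),$$
uniformly in $\varphi$. For small $\eps$ we conclude that $\kappa(v_1,\dots,v_4)\ge1/(8C_1+8C_2)$.

Finally, replace $v_0$ by $v$ in each of the four factors, keeping the conjugating unitaries. This gives conjugates of $v,v^\iota,v,v^\iota$ whose product is within $9\eps$ of $z$, and it lowers $\kappa$ by at most $2\eps$. For small $\eps$, Lemma \ref{lem:open} applies with $\kappa_0=1/(32C_1+32C_2)$.
\end{proof}

Longer products are reduced to four factors by dividing off almost commuting conjugates.

\begin{lem}\label{lem:step}
Let $j\in\{1,2\}$, $k\ge4+j$ and $h=jd/2$. Let $c\in U$ have the essential angles $h-ld$ for $0\le l\le j$. If $d\le\pi/2$, assume also that $c$ has angles in $[-h,h]$. Then $W_k\subset W_{k-j}\,c^U$.
\end{lem}

\begin{proof}
Let $u\in W_k$, with $y$ as in the definition and with angles in $[-\rho,\rho]$, where $\rho<kd/2$. Approximate $u$ and $c$ by $u_0$ and $c_0$ as in (P3), retaining the essential angles just named. Let $p$ be the eigenprojection of $u_0$ for $e^{\ii y}$. Write $1-p=p_++p_-$, where $p_+$ and $p_-$ are spectral projections on which $u_0$ has angles in $[0,\rho]$ and $[-\rho,0]$ respectively.

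By (P1) and (P2) we may conjugate $c_0$, and $c$ along with it, so that $c_0p_\pm=e^{\pm\ii h}p_\pm$ and each $h-ld$ remains an essential angle of $c_0p$. Then $u_0$ and $c_0$ commute, and $u_0c_0^{-1}$ has the essential angles
$$y-h+ld\notin\tfrac d2\bbZ,\qquad0\le l\le j.$$
If $k-j=4$, then $\abs y<h$, so two consecutive ones lie on opposite sides of $0$. If $k-j\ge5$, one of them has modulus less than $(k-j-4)d/2$.

For $d>\pi/2$, the first condition in the definition of $W_{k-j}$ is vacuous. For $d\le\pi/2$, the unitary $u_0c_0^{-1}$ has angles of modulus at most $\max\{\rho-h,\abs y+h\}<(k-j)d/2$. None of these numbers depends on the approximation. Hence $uc^{-1}\in W_{k-j}$ once the approximation is close enough.
\end{proof}

\begin{prop}\label{prop:k}
\leavevmode
\begin{itemize}
\item[(a)] If $\sigma(v)=\sigma_{\ess}(v)$, then $W_k\subset(v^U)^k$ for all $k\ge4$.
\item[(b)] If $A$ is a factor, then $W_{2n}\subset(v^Uv^{-U})^n$ for all $n\ge2$.
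\end{itemize}
\end{prop}

\begin{proof}
Both parts follow by induction from Proposition \ref{prop:four}. For (a), apply Lemma \ref{lem:step} with $j=1$ and $c=v$, using \eqref{eq:d}.

For (b), let $c=e^{\ii d}p_1+e^{-\ii d}p_2+p_3$, where $p_1,p_2,p_3$ are infinite projections with sum $1$. All such unitaries are conjugate. Let $v_0$ approximate $v$ as in (P3), with essential angles $\pm d/2$. Let $g$ be a symmetry that exchanges infinite subprojections of the two corresponding eigenprojections and is the identity on an infinite complement. Then $v_0gv_0^{-1}g$ is conjugate to $c$. So $c^U$ lies in the norm closure of $v^Uv^{-U}$. As $W_{2n-2}$ is open, Lemma \ref{lem:step} with $j=2$ gives $W_{2n}\subset W_{2n-2}\,v^Uv^{-U}$ for $n\ge3$.
\end{proof}

It remains to rotate a given unitary into $W_k$.

\begin{lem}\label{lem:rotate}
Let $k\ge4$ and $u\in U$. Assume that $w(u)<(k-2)w_{\ess}(v)$ or $kw_{\ess}(v)>2\pi$. Then $\lambda u\in W_k$ for some $\lambda\in S^1$, unless $k=4$ and $\sigma_{\ess}(u)$ is a single point. In that case, some $\lambda u$ has essential spectrum $\{1\}$ and angles in $(-2d,2d)$.
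\end{lem}

\begin{proof}
By \eqref{eq:d}, we have $kd>2\pi$ or $w(u)<(k-2)d$.

Suppose that $kd>2\pi$, so that the first condition defining $W_k$ is vacuous. For $k\ge5$, rotate any point of $\sigma_{\ess}(u)$ to a permitted position. For $k=4$, two distinct points of $\sigma_{\ess}(u)$ have distance at most $\pi<2d$, and we rotate their midpoint to $1$. If there is only one point, rotate it to $1$.

Otherwise $u$ has angles in an interval $I$ of length less than $(k-2)d$. For $k=4$, translate the midpoint of two essential angles in $I$, or the only such angle, to $0$. For $k\ge5$, fix an essential angle in $I$. It divides $I$ into a left part of length $a$ and a right part of length $b$. Since $a+b<(k-2)d$, the open intervals
$$(a-kd/2,\ kd/2-b)\qquad\text{and}\qquad(-(k-4)d/2,\ (k-4)d/2)$$
intersect. Translate the chosen angle to a point of the intersection outside $\frac d2\bbZ$.
\end{proof}

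\section{Exact generation on a Hilbert space}\label{sec:hilbert}

Two cases of Theorem \ref{thm:A} are not yet covered: the equality $nw_{\ess}(v)=\pi$, and compact perturbations of scalars when $n=2$. Both are handled by infinite direct sums. We keep the notation of Section \ref{sec:four}.

\begin{lem}\label{lem:split}
Let $A$ be a $\sigma$-finite infinite factor, let $x\in U$, and let $F\subset\sigma_{\ess}(x)$ be finite and nonempty. There are infinite projections $e_1,e_2,\dots$ with sum $1$, commuting with $x$, such that $F\subset\sigma_{\ess}(xe_m)$ in $e_mAe_m$ for every $m$. If $-1$ is neither in $F$ nor an eigenvalue of $x$, we can also arrange that $-1\notin\sigma(xe_m)$ for every $m$.
\end{lem}

\begin{proof}
Choose disjoint closed arcs around the points of $F$, avoiding $-1$ in the second case. For $\zeta\in F$ there are nonzero orthogonal projections $q_1,q_2,\dots$ under the spectral projection of its arc which commute with $x$, satisfy $\norm{(x-\zeta)q_l}\to0$, and have trace at least $1$ if $A$ is semifinite. Indeed, if the eigenprojection of $\zeta$ is infinite, we divide it. Otherwise every punctured neighbourhood of $\zeta$ has an infinite spectral projection, and we take the spectral projections of $\{\lambda\mid r_{l+1}\le\abs{\lambda-\zeta}<r_l\}$ for a sufficiently fast decreasing sequence $r_l\to0$.

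Any sum of infinitely many $q_l$ is infinite. Distribute these projections among the $e_m$ so that each $e_m$ receives infinitely many for each $\zeta$. Add the remaining projection to $e_1$. In the second case, cut it instead by the spectral projections of $\{\lambda\mid 2/(m+1)<\abs{\lambda+1}\le2/m\}$, and add the $m$-th piece to $e_m$.
\end{proof}

\begin{prop}\label{prop:border}
Let $A$ be a $\sigma$-finite infinite factor, $k\ge5$ and $kw_{\ess}(v)\ge2\pi$.
\begin{itemize}
\item[(a)] If $A$ is of type $\mathrm{III}$, or if $A=B(\ell^2\bbN)$ and $v$ is diagonalizable with all eigenvalues of infinite multiplicity, then $U=S^1\cdot(v^U)^k$.
\item[(b)] If $k=2n$, then $U=S^1\cdot(v^Uv^{-U})^n$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:d} we have $kd\ge2\pi$. A unitary $u\in U$ has only countably many eigenvalues. After a rotation, we may therefore assume that $-1$ is not an eigenvalue, and that $u$ has an essential angle $y\in(0,d/2)$. Lemma \ref{lem:split} gives projections $e_m$ such that $ue_m$ belongs to the set $W_k$ of the factor $e_mAe_m$ for every $m$.

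Apply Lemma \ref{lem:split} also to $v$, with $F=\{e^{\pm\ii d/2}\}$. In the diagonalizable case of (a), write $v$ instead as an infinite direct sum of copies of itself. All infinite projections of $A$ are equivalent, so after conjugating $v$ we may assume that the two partitions coincide. Each $ve_m$ is normalized with the same $d$, and in case (a) its spectrum equals its essential spectrum. Apply Proposition \ref{prop:k} in each corner and take direct sums of the conjugating unitaries.
\end{proof}

The next proof uses the telescoping decomposition of Halmos and Kakutani \cite{HK}, which also appears as the product decomposition in \cite{DT2}.

\begin{lem}\label{lem:compact}
Let $A=B(\ell^2\bbN)$. If $u\in U$ has angles in $(-2d,2d)$ and $u-1$ is compact, then $u\in(v^Uv^{-U})^2$.
\end{lem}

\begin{proof}
We first claim that $v^Uv^{-U}$ contains $\bigoplus_m\diag(e^{\ii s_m},e^{-\ii s_m})$ whenever $\abs{s_m}<d$ for all $m$ and infinitely many $s_m$ vanish. By Lemma \ref{lem:split}, $v=\bigoplus_mv_m$, where each $v_m$ has the angles $\pm d/2$. The numerical range of $v_m$ is convex, and its closure contains $\cos(d/2)$ and $e^{\ii d/2}$. So for $s_m\ne0$ there is a unit vector $\xi$ with $\abs{\langle v_m\xi,\xi\rangle}=\cos(s_m/2)$. Let $g_m$ be the reflection in $\xi^\perp$. Then $v_mg_mv_m^{-1}g_m$ is the product of the reflections in $(v_m\xi)^\perp$ and $\xi^\perp$. It has eigenvalues $e^{\pm\ii s_m}$ on the span of $\xi$ and $v_m\xi$, and is the identity on the complement. For $s_m=0$ put $g_m=1$. Taking the direct sum proves the claim.

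Now write $u=\diag(e^{\ii y_l})_{l\in\bbN}$ with $y_l\to0$ and $\mu=2d-\max_l\abs{y_l}>0$. Choose an infinite set $S\subset\bbN$ with infinite complement such that $\sum_{l\in S}\abs{y_l}<\min\{\mu,d\}$. Split $S$ into infinitely many infinite sets, and distribute the elements of $\bbN\setminus S$ over every second one of them, one element to each. On every resulting set we have $\sum\abs{y_l}<2d$, and on infinitely many of them $\sum\abs{y_l}<d$.

Index each of these sets by $\bbZ$, and choose $s_l\in(-d,d)$ with $s_l-s_{l-1}=y_l$. On a set with $\sum\abs{y_l}<d$ we may prescribe either $s_0=0$ or $s_1=0$, and we make each choice infinitely often. Let $x_1$ act as $\diag(e^{\ii s_l},e^{-\ii s_l})$ on the coordinates $l,l+1$ for even $l$, and let $x_2$ do so for odd $l$. Then $u=x_1x_2$, and both factors lie in $v^Uv^{-U}$ by the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
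Suppose that $w(u)<(2n-2)w_{\ess}(v)$. Then $w_{\ess}(v)>0$, and we choose a normalized lift of $v$. By Lemma \ref{lem:rotate}, either some lift of $u$ lies in $W_{2n}$, or $n=2$ and some lift satisfies the hypotheses of Lemma \ref{lem:compact}. The first assertion follows from Proposition \ref{prop:k}(b) and Lemma \ref{lem:compact}.

The second assertion is trivial for $u=1$. Otherwise $\ell_{\ess}(v)>0$, and \eqref{eq:lw} gives
$$w(u)\le\pi\ell(u)\le\pi m\ell_{\ess}(v)<\frac{\pi m}2\,w_{\ess}(v).$$
So the first assertion applies with $n=\lceil\pi m/4\rceil+1$.

In the last assertion, sufficiency is Proposition \ref{prop:border}(b). Necessity follows from \eqref{eq:lower}, applied to a unitary with essential spectrum $S^1$.
\end{proof}

For $n\ge3$, the same proof gives the first and last assertions of Theorem \ref{thm:A} for $\sigma$-finite factors of type $\mathrm{II}_\infty$.

\begin{rem}\label{rem:sharp}
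Theorem \ref{thm:A} is sharp in the following senses.

(i) Take $\ell_{\ess}(v)=2/m$ and $\sigma_{\ess}(u)=S^1$, so that $\ell(u)=m\ell_{\ess}(v)$. By \eqref{eq:lw} and \eqref{eq:lower}, at least $\pi/(2\arcsin(1/m))\ge\pi m/2-1$ factors are needed.

(ii) For $k$ factors, the coefficient $k-2$ cannot be replaced by any number greater than $k-1$. Let $v=e^{\ii\theta p}$, where $p$ has infinite rank and corank and $0<k\theta<\pi$. Then $v^G=v^{-G}$. Let $u=\diag(e^{\ii L},1,1,\dots)$ with $(k-1)\theta<L<k\theta$, and suppose that $e^{\ii t}u=v_1\cdots v_k$ with unitaries $v_j$ conjugate to $v$. The product has angles in $[0,k\theta]$, so we may take $t$ in this interval. Since $t-\theta$ is an essential angle of $v_2\cdots v_k$, we have $t\ge\theta$. But then the product has the angle $t+L\in(k\theta,2\pi)$, a contradiction. This obstruction is familiar for sums of projections \cite{KRS}.

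(iii) Inverses cannot be omitted. Let $v=\diag(e^{\ii\pi/k},1,e^{\ii\eps},1,e^{\ii\eps},\dots)$. A product of $k$ conjugates of $v$ lies within $k\eps$ of a unitary $x$ with $\operatorname{rank}(x-1)\le k$ and determinant $-1$. Such an $x$ has $w(x)\ge\pi/k$. So $1\notin(v^G)^k$ for small $\eps>0$.
\end{rem}

\section{Bounded normal generation for purely infinite algebras}\label{sec:simple}

When $A$ is purely infinite and simple, $\sigma$ and $\sigma_{\ess}$ coincide. The results without inverses are therefore available.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose a normalized lift of $v$. As $u\ne1$, the spectrum of a lift of $u$ has at least two points. By Lemma \ref{lem:rotate}, some lift lies in $W_k$, and Proposition \ref{prop:k}(a) gives $u\in(v^G)^k$. The upper bound follows, and the lower bound is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
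The group $G$ contains an element with spectrum $S^1$. By \eqref{eq:lower}, either covering property therefore forces $kw(v)\ge2\pi$, and this holds for every $k\geq1$. Conversely, let $k\ge5$ and $kw(v)\ge2\pi$. For a type III factor, Proposition \ref{prop:border}(a) gives $G=(v^G)^k$.

For the Calkin algebra, $\mathrm U(\ell^2\bbN)$ maps onto $G$. By the Weyl--von Neumann--Berg theorem \cite{Be}, normal operators with the same essential spectrum are unitarily equivalent modulo compact operators. So $v$ has a diagonalizable unitary lift, all of whose eigenvalues have infinite multiplicity. Apply Proposition \ref{prop:border}(a) to a normalized multiple of this lift and pass to the quotient.
\end{proof}

We close with the case of symmetries. Four symmetries suffice to write any unitary of $B(\ell^2\bbN)$ \cite{HK}, of a properly infinite von Neumann algebra \cite{Fi}, or of a type $\mathrm{II}_1$ algebra \cite{WWZ}. For purely infinite simple $C^*$-algebras, Leen \cite{Le} showed that symmetries generate $\mathrm U_0(A)$.

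\begin{cor}
In a unital purely infinite simple $C^*$-algebra $A$, every non-scalar $u\in\mathrm U_0(A)$ is a product of four symmetries.
\end{cor}

\begin{proof}
Let $v=\ii(1-2p)$ for a projection $p\ne0,1$. Then $v$ is normalized with $d=\pi$, and $W_4$ contains every element of $U$ with two spectral points different from $1$. Hence $u\in W_4$ or $-u\in W_4$, unless $u$ is itself a symmetry, in which case the claim is trivial. Now apply Proposition \ref{prop:four}, noting that $\ii^4=1$ and that the negative of a symmetry is a symmetry.
\end{proof}

\begin{thebibliography}{WWZ}

\bibitem[Be]{Be} I.~D. Berg, \emph{An extension of the Weyl--von Neumann theorem to normal operators}, Trans. Amer. Math. Soc. 160 (1971).

\bibitem[CR]{CR} A.~Chand and L.~Robert, \emph{Simplicity, bounded normal generation, and automatic continuity of groups of unitaries}, arXiv:2108.09796.

\bibitem[Cu]{Cu} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. 113 (1981).

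\bibitem[CP]{CP} J.~Cuntz and G.~K. Pedersen, \emph{Equivalence and traces on $C^*$-algebras}, J. Funct. Anal. 33 (1979).

\bibitem[DT1]{DT1} P.~A. Dowerk and A.~Thom, \emph{Bounded normal generation and invariant automatic continuity}, arXiv:1506.08549.

\bibitem[DT2]{DT2} P.~A. Dowerk and A.~Thom, \emph{Bounded normal generation for projective unitary groups of certain infinite operator algebras}, arXiv:1606.00409.

\bibitem[Fi]{Fi} P.~A. Fillmore, \emph{On products of symmetries}, Canad. J. Math. 18 (1966).

\bibitem[Go]{Go} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).

\bibitem[HK]{HK} P.~R. Halmos and S.~Kakutani, \emph{Products of symmetries}, Bull. Amer. Math. Soc. 64 (1958).

\bibitem[Ko]{Ko} H.~Kosaki, \emph{On the continuity of the map $\varphi\mapsto\abs\varphi$ from the predual of a $W^*$-algebra}, J. Funct. Anal. 59 (1984).

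\bibitem[KRS]{KRS} S.~A. Kruglyak, V.~I. Rabanovich and Yu.~S. Samoilenko, \emph{On sums of projections}, Funct. Anal. Appl. 36 (2002).

\bibitem[Le]{Le} M.~J. Leen, \emph{Factorization in the invertible group of a $C^*$-algebra}, Canad. J. Math. 49 (1997).

\bibitem[LS]{LS} M.~W. Liebeck and A.~Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. 154 (2001).

\bibitem[NS]{NS} N.~Nikolov and D.~Segal, \emph{Generators and commutators in finite groups; abstract quotients of compact groups}, Invent. Math. 190 (2012).

\bibitem[Ph]{Ph} N.~C. Phillips, \emph{Approximation by unitaries with finite spectrum in purely infinite $C^*$-algebras}, J. Funct. Anal. 120 (1994).

\bibitem[Po]{Po} C.~Pop, \emph{Finite sums of commutators}, Proc. Amer. Math. Soc. 130 (2002).

\bibitem[Sch]{Sch} F.~M. Schneider, \emph{On unit groups of purely infinite rings}, arXiv:2610.29712.

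\bibitem[Sk]{Sk} P.~Skoufranis, \emph{Closed unitary and similarity orbits of normal operators in purely infinite $C^*$-algebras}, J. Funct. Anal. 265 (2013).

\bibitem[WWZ]{WWZ} L.~Wang, Z.~Wang and Y.~Zhang, \emph{Unitary commutators and four symmetries in type $\mathrm{II}_1$ algebras}, arXiv:2612.01119.

\end{thebibliography}

\end{document}
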